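# The Gieseker–Petri theorem for strata of differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bud proved emptiness and dimension theorems for the pointed Brill–Noether loci of a general curve with $K_C\sim(2g-2)p$. We prove that on the odd component the pointed Petri map is injective for every line bundle of degree $g-1$ except $\mathcal O((g-1)p)$. In particular, the curve is Petri general. On the even component we show that exactly one classical Petri map fails to be injective, and we determine the dimension of every pointed Brill–Noether locus. We deduce a Gieseker–Petri theorem for all non-hyperelliptic components of strata of $k$-differentials in genus at least $5$.

## 1. Introduction

We work over $\mathbb C$. A curve $C$ is *Petri general* if the Petri map $H^0(M)\otimes H^0(K_C\otimes M^{-1})\to H^0(K_C)$ is injective for every line bundle $M$.

Let $(C,p)$ be a pointed curve of genus $g$. For $L\in\operatorname{Pic}^{g-1}(C)$ put $L^*=K_C\otimes L^{-1}$. Let $\alpha_1>\alpha_2>\cdots$ be the orders at $p$ of the nonzero elements of $H^0(C\setminus p,L)$. The numbers $\lambda_i(L)=\alpha_i+i$ form a partition $\lambda(L)$. The pointed Brill–Noether loci are
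$$W^\lambda=W^\lambda(C,p)=\{L:\lambda(L)\supseteq\lambda\},$$
and their expected dimension is $\rho=g-|\lambda|$. For $\lambda=(a_r-r,\dots,a_1-1,a_0)$, twisting by $(r+1)p$ identifies $W^\lambda$ with the locus $W^r_{g+r,a}(C,p)$ of [Bud].

The *pointed Petri map* is the multiplication map
$$\mu_L:\ T(L)=\sum_{j\in\mathbb Z}H^0(L(jp))\otimes H^0(L^*(-jp))\longrightarrow H^0(K_C),$$
where the sum is taken in $H^0(C\setminus p,L)\otimes H^0(C\setminus p,L^*)$. It restricts to the classical Petri map of each $L(jp)$.

Let $\mathcal H_g^{\rm odd}$ (for $g\ge3$) and $\mathcal H_g^{\rm even}$ (for $g\ge4$) be the non-hyperelliptic components of $\{(C,p):K_C\sim(2g-2)p\}$ [KZ]. Put $\theta=\mathcal O((g-1)p)$ and $\Lambda=\lambda(\theta)$. By Bullock [Bul], at a general point
$$\Lambda=(g,1^{g-1})\ \text{ in the odd case},\qquad \Lambda=(g,2,1^{g-2})\ \text{ in the even case}.$$

### Previous results

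A general curve is Petri general [Gi, EH1]. On a general pointed curve every $\mu_L$ is injective; see [CHT, COP, Pf]. These theorems do not apply to the two components above, which have dimension only $2g-1$.

The strongest results for these components that I know are due to Bud [Bud].

- On a general odd curve, $W^r_{g+r,a}$ is empty if $\rho<0$, $g\ge r+2$ and $a_r\le g$ (Theorem 1.1). The last bound can be relaxed to $a_r\le g-\rho-1$ (Proposition 4.1). The locus has dimension $\rho$ if $\rho\ge0$ (Theorem 3.1).
- On a general even curve, it is empty if $\rho<0$, $g\ge r+3$ and $a_r\le g-2$ (Theorem 1.2).
- There are similar emptiness and dimension statements for other abelian strata and for quadratic strata.

None of these results concerns Petri maps, smoothness or reducedness.

### New results

**Theorem 1.** *Let $g\ge3$ and let $(C,p)\in\mathcal H_g^{\rm odd}$ be general.*

*(a) The map $\mu_L$ is injective if and only if $L\ne\theta$.*

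*(b) The curve $C$ is Petri general.*

*(c) Away from $\theta$, every $W^\lambda$ is locally smoothly equivalent to a Schubert variety. In particular, away from $\theta$ it is reduced, normal and Cohen–Macaulay, and it is smooth where $\lambda(L)=\lambda$. If $|\lambda|\le g$, then $W^\lambda$ is nonempty of pure dimension $g-|\lambda|$. If $|\lambda|>g$, its support is $\{\theta\}$ when $\lambda\subseteq\Lambda$, and is empty otherwise.*

The last two sentences recover Bud's results for the odd component. The rest is new.

A *hook* is a partition with no box outside its first row and column. Call a partition *thin* if it has at most one such box.

**Theorem 2.** *Let $g\ge4$ and let $(C,p)\in\mathcal H_g^{\rm even}$ be general.*

*(a) If $\lambda(L)$ is not thin, then $\mu_L$ is injective.*

*(b) Among line bundles of all degrees, $\theta$ is the only one whose classical Petri map is not injective.*

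*(c) The locus $W^\lambda$ is nonempty if and only if $|\lambda|\le g$ or $\lambda\subseteq\Lambda$. Its dimension is then $\max(0,g-|\lambda|)$, except for the hooks $(a,1^{g-a})$ with $2\le a\le g-1$, where it is $1$.*

Part (c) improves Bud's bound $a_r\le g-2$ to $a_r\le g-1$. The vanishing sequence $(2,g)$ shows that this is sharp.

Part (c) also corrects Theorem 3.2 in the arXiv version of [Bud], which asserts the expected dimension whenever $\rho\ge0$. For example, $W^1_{g+1,(1,g)}$ has $\rho=0$, but it contains $\mathcal O(gp+x)$ for every $x\in C$.

For the last theorem, consider the stratum of $k$-differentials with divisor $\sum\kappa_ip_i$, where poles are allowed. A component is *primitive* if its differentials are not powers of differentials of lower order. Taking roots reduces any component to a primitive one without changing the curves.

**Theorem 3.** *Let $\mathcal S$ be a primitive non-hyperelliptic component of a stratum of $k$-differentials in genus $g\ge3$. Assume $g\ge5$ if $k=2$, and $g\ge4$ if $k=3$. Then the general curve of $\mathcal S$ is Petri general, unless $\mathcal S$ is an even spin component of holomorphic abelian differentials. In that case the Petri map fails to be injective for exactly one line bundle, namely $\mathcal O(\frac12\sum\kappa_ip_i)$.*

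Theorem 3 uses the classification of components, which for $k\ge3$ is the preprint [AA]. Theorems 1 and 2 do not depend on that preprint. I do not determine exactly which thin $\lambda(L)$ give an injective $\mu_L$ in the even case.

### Method

We use Bud's degeneration to $X\cup E$, with $X\in\mathcal H^{\rm odd}_{g-1}$ and $E$ elliptic. We specialize Petri tensors in the manner of Eisenbud–Harris [EH1] and Pflueger [Pf].

This alone does not close the induction, because the pointed Petri map of the theta characteristic $\theta_X$ has a kernel. The new work is to exclude line bundles that specialize to $\theta_X$. We reduce this to a statement about elliptic functions (Lemma 6). We prove that statement by differentiating along a modular curve and then computing slopes on a Tate curve. Slopes were used to prove the classical Petri theorem by Jensen and Payne [JP].

## 2. Preliminaries

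### Partitions

Let $\beta_1>\beta_2>\cdots$ be the orders at $p$ for $L^*$. By Riemann–Roch, $\lambda(L^*)$ is the transpose $\lambda(L)'$. Hence $\alpha_i+\beta_j\ge0$ exactly when the box $(i,j)$ lies in $\lambda(L)$.

Choose sections $s_i,t_j$ of orders $\alpha_i,\beta_j$. The tensors $s_i\otimes t_j$ with $(i,j)\in\lambda(L)$ form a basis of $T(L)$. This has three consequences.

- If $\mu_L$ is injective, then $|\lambda(L)|\le g$.
- If $\lambda(L)$ has at most one row or at most one column, then $\mu_L$ is injective.
- For $M=L(jp)$, the partition $\lambda(L)$ contains an $h^0(M)\times h^1(M)$ rectangle. So if $\lambda(L)$ is a hook, the classical Petri map of $M$ is injective.

Put $n(\lambda)=\lambda_1+\lambda_1'-2$ and $n(L)=n(\lambda(L))=\alpha_1+\beta_1$. If $\lambda(L)\neq\emptyset$, then $n(L)$ is the order at $p$ of the holomorphic differential $s_1t_1$. Thus $n(L)\le2g-2$, and equality forces $L=\theta$.

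### Local structure

Take $N\ge g$. The inclusion $H^0(L(Np))\subset H^0(L(Np)/L(-Np))$ defines, locally on $\operatorname{Pic}^{g-1}(C)$, a map $\iota$ to the Grassmannian of $N$-planes in a $2N$-dimensional space with a complete flag. The scheme $W^\lambda$ is the preimage of the Schubert variety $\Sigma_\lambda$, which has codimension $|\lambda|$.

The preimage of the Schubert cell through $\iota(L)$ is the intersection of the determinantal loci on which the numbers $h^0(L(jp))$ stay constant. Its tangent space is therefore the annihilator of $\operatorname{im}\mu_L$ [ACGH, IV.4]. So $\mu_L$ is injective exactly when $\iota$ is transverse to this cell. Equivalently, the map $(b,L')\mapsto b\,\iota(L')$, with $b$ in the Borel group, is smooth at $(1,L)$.

It follows that injectivity of $\mu_L$ is an open condition in families. Where it holds, each $W^\lambda$ through $L$ has codimension $|\lambda|$ and is smoothly equivalent to $\Sigma_\lambda$. This is the one-point case of the versality criterion in [Pf].

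On any pointed curve, every component of $W^\lambda$ has dimension at least $g-|\lambda|$. Moreover $W^\lambda\ne\emptyset$ if $|\lambda|\le g$, by [EH2, Proposition 1.2] and specialization.

### Results on strata

**(B) Vanishing orders** [Bul]. At a general point of $\mathcal H_g^{\rm odd}$, the orders at $p$ of holomorphic differentials are $0,\dots,g-2,2g-2$. At a general point of $\mathcal H_g^{\rm even}$ they are $0,\dots,g-3,g-1,2g-2$. (For $g=3$, the point $p$ is a hyperflex of a plane quartic.)

**(S) Smoothing** [BCGGM1, Theorem 1.3; BCGGM2, Theorem 1.5]. Let $Y\cup_qY'$ be a stable pointed curve with two smooth components and one node. Suppose the components carry $k$-differentials whose divisors away from $q$ add up to $\sum\kappa_ip_i$. Suppose their orders at $q$ are $e>-k$ on $Y$ and $-e-2k$ on $Y'$. Then the curve lies in the closure of the stratum in each of these cases:

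- $k=1$ and the residue at $q$ vanishes;
- $k=1$ and $Y$ contains a marked pole;
- the differential on $Y$ is not the $k$-th power of an abelian differential.

**(P) Parity.** A stratum has a parity in two cases.

- If $k$ is odd and all $\kappa_i$ are even, use the theta characteristic $\mathcal O(\frac12\sum\kappa_ip_i)\otimes K^{(1-k)/2}$.
- If $k=1$, all zeros are even, and the poles are exactly two simple poles, glue the poles together. Half the zero divisor is then a theta characteristic on the nodal curve.

Parity is constant in families of stable spin curves [Co]. Hence the parity of a smoothing in (S) is the sum of the parities of $Y$ and $Y'$.

**(C) Components** [AA, Theorem 1.1; for $k\le2$ see KZ, Bo, La, CG]. In the range of Theorem 3, a stratum has at most two primitive non-hyperelliptic components. It has at most one outside the cases in (P).

### Convention

Let $\mathbb K$ be the field of Puiseux series in $\varpi$, with $\log|\varpi|=-1$. We pass to its completion for analytic arguments.

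The properties we prove are constructible in moduli. On an irreducible component, either such a property or its negation holds on a dense open set. Every boundary point of the component is the reduction of a $\mathbb K$-point of that open set. It therefore suffices to verify the property for such $\mathbb K$-points.

## 3. Attaching an elliptic curve

Let $(C,p)$ be a curve of genus $g=h+1$ over $\mathbb K$ with stable reduction $X\cup_qE$. Here $X$ is smooth of genus $h$, the curve $E$ is elliptic, $p\in E$, and $p-q$ has exact order $m\ge2$. We work over a discrete valuation ring $R\subset\mathbb K$ over which all data are defined.

A bundle $L\in\operatorname{Pic}^{g-1}(C)$ extends to a line bundle $\mathcal L$ on the stable model, of degree $h$ on $X$ and $0$ on $E$. Write its restrictions as $L_X(q)$ and $L_E$. The bundle $\omega\otimes\mathcal L^{-1}$, with $\omega$ the dualizing sheaf, restricts to $L_X^*$ and $L_E^*(q)$. The bundle $\theta=\mathcal O(hp)$ gives
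$$\theta_X=\mathcal O((h-1)q),\qquad\theta_E=\mathcal O(h(p-q)).$$

Let $Y\in\{X,E\}$, and let $V\subset H^0(C\setminus p,L)$ be finite-dimensional. The sections regular at the generic point of $Y$ form a lattice in $V$. Its reduction $V_Y$ is a space of sections of $L_Y$, regular away from $p$ and $q$, with $\dim V_Y=\dim V$. A nonzero $s\in V$, scaled to be primitive in this lattice, has a nonzero reduction $s_Y$. In the same way, a nonzero tensor $F\in T(L)$ has a nonzero reduction $F_Y$.

Regard a tensor as a section on the square of the curve. Its *order* at a point $x$ is the least total degree of a monomial in its Laurent expansion at $(x,x)$. In bases whose members have distinct orders at $x$, this is the least sum of orders among the terms that occur. Thus $T(L)$ consists of the tensors of order at least $0$ at $p$.

We claim that
$$\operatorname{ord}_qs_X+\operatorname{ord}_qs_E\ge-1,\qquad \operatorname{ord}_qF_X+\operatorname{ord}_qF_E\ge-2.\tag{1}$$
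Write the node as $xy=\pi$, with $x$ a coordinate on $X$ and $0<|\pi|<1$. In local frames of the two extended bundles, expand $F=\sum c_{ij}x_1^ix_2^j$. The terms $(i,j)$ of $F_X$ maximize $|c_{ij}|$. The terms $(i',j')$ of $F_E$ maximize $|c_{i'j'}\pi^{i'+j'}|$. Comparing the two gives $i'+j'\le i+j$.

Because of the twists by $q$, these terms have orders $i+j-1$ in $F_X$ and $-i'-j'-1$ in $F_E$. This proves the second inequality. The first is the same argument in one variable.

**Lemma 4.**

*(a) Let $L\in W^\lambda$. Then $\lambda_i(L_X)\ge\lambda_i-1$ for all $i$. Equality implies $L_E\cong\mathcal O((\lambda_i-i)(p-q))$.*

*(b) If $n(L)<m$ and $\mu_L$ is not injective, then the pointed Petri map of $L_X$ on $(X,q)$ is not injective.*

*Proof.* (a) Take an $i$-dimensional space $V$ of sections of order at least $\lambda_i-i$ at $p$. Since $\dim V_X=i$, some nonzero $s\in V$ has $\operatorname{ord}_qs_X\le\lambda_i(L_X)-i$. By (1) and $\deg L_E=0$,
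$$\lambda_i(L_X)-i\ \ge\ -1-\operatorname{ord}_qs_E\ \ge\ \operatorname{ord}_ps_E-1\ \ge\ \lambda_i-i-1.$$
Equality throughout forces $\operatorname{div}s_E=(\lambda_i-i)(p-q)$.

(b) Let $0\ne F\in\ker\mu_L$. Then $F\in V\otimes V'$, where $V=H^0(L(\beta_1p))$ and $V'=H^0(L^*(\alpha_1p))$. Both $F_X$ and $F_E$ multiply to zero, and $\operatorname{ord}_pF_E\ge0$.

Suppose $\operatorname{ord}_qF_E\ge-1$. Choose bases $e_i$ of $V_E$ and $e'_j$ of $V'_E$ adapted to the order filtrations at both $p$ and $q$. If $e_i\otimes e_j'$ occurs in $F_E$, then $e_ie'_j$ is a differential with at most a simple pole at $q$ and no other pole. It is therefore holomorphic and nowhere zero. Hence
$$\operatorname{div}e_i=d(p-q)=-\operatorname{div}e_j',\qquad-\beta_1\le d\le\alpha_1.$$
The bundle $L_E$ determines $d$ modulo $m$. Since $\alpha_1+\beta_1<m$, it determines $d$. So $F_E$ has a single term and cannot multiply to zero.

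Thus $\operatorname{ord}_qF_E\le-2$. By (1), $F_X$ is a nonzero element of $T(L_X)$, and it lies in the kernel. ∎

When equality holds in (a), we say that row $i$ of $\lambda$ *loses a box*. For such rows the numbers $\lambda_i-i$ are distinct and congruent modulo $m$. They lie in the interval $[1-\lambda_1',\lambda_1-1]$, which has length $n(\lambda)$. Therefore
$$\text{at most one box is lost if }n(\lambda)<m,\text{ and at most two if }n(\lambda)<2m.\tag{2}$$

Call a pointed curve *strongly Petri* if all its maps $\mu_L$ are injective.

**Corollary 5.** *Suppose $(X,q)$ is strongly Petri. If $m>2h$, then $(C,p)$ is strongly Petri. If $m>h$, then $C$ is Petri general.*

*Proof.* We always have $n(L)\le2h$, so the first claim follows from Lemma 4(b).

Let $m>h$ and suppose $\mu_L$ is not injective. Then $n(L)\ge h+1$. By (2),
$$|\lambda(L)|\le|\lambda(L_X)|+2\le h+2\le n(L)+1.$$
So $\lambda(L)$ is a hook, and the classical Petri maps of all $L(jp)$ are injective. ∎

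## 4. A lemma on elliptic functions

**Lemma 6.** *Let $h\ge2$, and let $(E,p,q)$ be general among the triples for which $p-q$ has exact order $2h$. Let $\operatorname{div}\phi=2h(p-q)$. Let $u\in H^0(\mathcal O((2h-1)p))$ be nonconstant, with $\operatorname{ord}_q(u-1)\ge h$.*

*(a) No nonzero $f\in H^0(\mathcal O(hq))$ vanishes at every zero of $u$.*

*(b) Suppose $\phi u=\sigma\sigma'$ with $\sigma,\sigma'\in H^0(\mathcal O(hq-p))$. Then no $f\in H^0(\mathcal O(hq))$ equals $0$ at every zero of $\sigma$ other than $p$ and equals $1$ at every zero of $\sigma'$ other than $p$.*

*Proof.* The triples are parametrized by the irreducible modular curve $Y_1(2h)$. The counterexamples to either statement form a constructible family over it. Suppose this family dominates. In case (a), put $\sigma'=1$.

**Step 1: a differential identity.** Over a small disc, choose a holomorphic family of counterexamples in which zeros and poles move holomorphically with constant multiplicities. Write $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with coordinate $z$ and $q=0$. We use $\tau$ as the parameter on the disc.

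Consider the form $f\,du/u-d\sigma'/\sigma'$. The conditions on $f$ cancel its poles away from $p$ and $q$. Its pole at $p$ is at most simple. So is its pole at $q$, because $du$ vanishes there to order at least $h-1$. Hence
$$f\frac{u_z}u-\frac{\sigma'_z}{\sigma'}+\gamma\frac{\phi_z}\phi=\varepsilon$$
for some $\gamma,\varepsilon$ depending only on $\tau$.

We show that $\varepsilon=0$ by a variational argument of Rauch type. Put
$$G=f\frac{u_\tau}u-\frac{\sigma'_\tau}{\sigma'}+\gamma\frac{\phi_\tau}\phi .$$
Let $x(\tau)\ne q$ be a zero or pole of one of $u,\sigma',\phi$. For each $\psi\in\{u,\sigma',\phi\}$, the function $(\psi_\tau+\dot x\psi_z)/\psi$ is holomorphic at $x$. So $G+\dot x\varepsilon$ is holomorphic at $x$. The function $G$ is also holomorphic at $q$, because $q$ does not move and $u_\tau=O(z^h)$.

Any family of elliptic functions satisfies $\psi_\tau(z+1)=\psi_\tau(z)$ and $\psi_\tau(z+\tau)=\psi_\tau(z)-\psi_z(z)$. Thus $G$ is entire, with
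$$G(z+1)=G(z),\qquad G(z+\tau)=G(z)-\varepsilon.$$
Its derivative is entire and doubly periodic, so $G$ is affine. The first relation then makes $G$ constant, and $\varepsilon=0$. We have proved
$$f\,\frac{du}u=\frac{d\sigma'}{\sigma'}-\gamma\,\frac{d\phi}\phi.\tag{3}$$

By constructibility, a counterexample satisfying (3) exists over the geometric generic point of $Y_1(2h)$. So one exists on the Tate curve $\mathbb G_m/\varpi^{2h\mathbb Z}$ with $q=1$ and $p=\varpi$.

**Step 2: slopes on the Tate curve.** Now let $z$ be the coordinate on $\mathbb G_m$, and put $\delta=-z\,d/dz$. For a point $x$, let $r(x)\in(0,2h]$ represent its valuation modulo $2h$. Thus $r(p)=1$ and $r(q)=2h$.

For a rational function $\psi\ne0$, let $|\psi|_r$ be its Gauss norm on the circle $\operatorname{val}z=r$. The function $\log|\psi|_r$ is $2h$-periodic and piecewise linear, with integer slopes. Each point $x$ contributes a jump of $\operatorname{ord}_x\psi$ to the slope at $r(x)$. Let $\operatorname{sl}(\psi)$ be the slope just to the right of $0$. Periodicity gives
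$$\operatorname{sl}(\psi)=\frac1{2h}\sum_x\operatorname{ord}_x(\psi)\,r(x)\in\mathbb Z.\tag{4}$$
For small $r>0$, a single monomial dominates the Laurent series of $\psi$. Hence
$$|\delta\psi/\psi-\operatorname{sl}(\psi)|_r<1.\tag{5}$$
Note that nonzero integers have absolute value $1$.

Formula (4) gives three facts.

1. $\operatorname{sl}(\phi)=1-2h$.
2. If $0\ne\psi\in H^0(\mathcal O(hq))$, then $-h<\operatorname{sl}(\psi)\le0$. The slope is $0$ only if every zero $x$ of $\psi$ has $r(x)=2h$.
3. For $w=u-1$ we have $\operatorname{sl}(w)\ge h-\frac{2h-1}{2h}$. Hence $\operatorname{sl}(w)\ge h$.

By fact 3 and (5), for small $r>0$ we have $|w|_r\ne1$ and $|\delta u|_r=|w|_r$. So $|\delta u/u|_r=\min(1,|w|_r)$. Thus $\operatorname{sl}(\delta u/u)$ is either $0$ or at least $h$. Together with fact 2, this shows:
$$\text{if }f\ne0\text{ and }\operatorname{sl}(f\,\delta u/u)=0,\text{ then every zero }x\text{ of }f\text{ has }r(x)=2h.\tag{6}$$

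**Case (a).** By (3), $f\,\delta u/u=-\gamma\,\delta\phi/\phi$, and $\gamma\ne0$. By fact 1 and (5), this function has slope $0$. By (6), every zero $x$ of $u$ has $r(x)=2h$. Let $N$ be the pole order of $u$ at $p$. Then (4) gives $N/2h\in\mathbb Z$, contradicting $0<N<2h$.

**Case (b).** From (3) and $\phi u=\sigma\sigma'$ we get
$$f\frac{\delta u}u=\frac{\delta\sigma'}{\sigma'}-\gamma\frac{\delta\phi}\phi,\qquad(1-f)\frac{\delta u}u=\frac{\delta\sigma}\sigma-(1-\gamma)\frac{\delta\phi}\phi .$$
Put $A=\max(1,|\gamma|)$. By (5), for small $r>0$ the right sides differ by less than $A$ from the constants
$$c_1=\operatorname{sl}(\sigma')+(2h-1)\gamma,\qquad c_2=\operatorname{sl}(\sigma)+(2h-1)(1-\gamma).$$

At least one $c_i$ has absolute value $A$. This is clear if $|\gamma|>1$. If $|\gamma|\le1$, it holds because $c_1+c_2$ is a positive integer, by fact 2. Using the symmetry $(\sigma,\sigma',f,\gamma)\mapsto(\sigma',\sigma,1-f,1-\gamma)$, we may assume $|c_1|=A$.

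Then $|f\,\delta u/u|_r=A$ for small $r>0$. By (6), every zero $x\neq p$ of $\sigma$ has $r(x)=2h$. Now (4) shows that $2h$ divides $\operatorname{ord}_p\sigma$. This contradicts $1\le\operatorname{ord}_p\sigma\le h$. ∎

## 5. Proof of Theorem 1

The map $\mu_\theta$ is not injective, since $|\Lambda|=2g-1>g$. For $L\ne\theta$, (B) gives $n(L)\le g-2$. We prove that $\mu_L$ is injective by induction on $g$. If $g=3$, then $\lambda(L)$ has at most one row or at most one column, and we are done.

Let $g=h+1\ge4$. Take a general $(X,q)\in\mathcal H_h^{\rm odd}$, and take $(E,p,q)$ as in Lemma 6. By (S), the curve $X\cup_qE$ is a limit of curves with $K_C\sim2hp$. These curves are odd by (P), and they are non-hyperelliptic because $X$ is. So we may take $(C,p)$ as in Section 3, with $m=2h$. Let $\omega$ now denote a differential on $C$ with divisor $2hp$.

Suppose $L\ne\theta$ and $\mu_L$ is not injective. By Lemma 4(b) and induction, $L_X=\theta_X$. The partition of $\theta_X$ is a hook, so $\lambda(L)$ is thin by (2). Write $\alpha=\alpha_1$ and $\beta=\beta_1$. Then $\alpha,\beta\ge1$ and $\alpha+\beta\le h-1$.

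### Step 1: the Petri relation

Let $U$ be the set of points of $C$ that reduce to $E$, including those that reduce to the node. Fix a point $x_0\notin U$.

For a nonzero $s\in H^0(C\setminus p,L)$, the divisor of $s$ has degree $h-1-\operatorname{ord}_qs_X$ outside $U$. So it has degree $\operatorname{ord}_qs_X+1$ on $U$. Since $h^0(\theta_X)=1$, either $\operatorname{ord}_qs_X=h-1$ or $\operatorname{ord}_qs_X\le-1$. Hence:

> Every nonzero global section of $L$ has either all of its zeros in $U$ or none of them. The same holds for $L^*$.

The sections $s_1,t_1$ vanish at $p\in U$. Therefore
$$\operatorname{div}s_1=\alpha p+D,\qquad\operatorname{div}t_1=\beta p+D',$$
with $D$ and $D'$ supported in $U\setminus p$.

By subtracting multiples of $s_1$ and $t_1$, arrange that all other $s_i$ and $t_j$ vanish at $x_0$. Evaluation at $x_0$ shows that $s_1\otimes t_1$ does not occur in any element of $\ker\mu_L$. Since $\lambda(L)$ is thin, a nonzero kernel element can be scaled to the form
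$$s_1\otimes t+s\otimes t_1-c\,s_2\otimes t_2,\qquad c\in\{0,1\},$$
where $s$ and $t$ vanish at $x_0$. The value $c=1$ occurs only if $(2,2)\in\lambda(L)$. In that case $s_2,t_2$ are global sections vanishing at $x_0$, so they have no zeros in $U$.

Put $\eta=s_1t$ and $\eta'=st_1$. These are holomorphic differentials vanishing at $x_0$, and
$$\eta|_D=0,\qquad\eta'|_{D'}=0,\qquad\eta+\eta'=c\,s_2t_2.$$
We have $\eta\ne0$. If $c=0$, this holds because the tensor is nonzero. If $c=1$, it holds because $s_2t_2$ does not vanish on the nonzero divisor $D'$.

Let $u=s_1t_1/\omega$, scaled so that $u(x_0)=1$, and put $w=u-1$. Then
$$\operatorname{div}u=D+D'-Np,\qquad 0<N=2h-\alpha-\beta<2h.$$

Suppose a nonzero function $v$ has its only pole at $p$ and vanishes at $x_0$. Then $v_X$ is nonconstant and has its only pole at $q$. This pole has order at least $h$, because $h^0(\theta_X)=1$. So $v$ has at least $h$ zeros outside $U$. Applying this to $w$ and to $\eta/\omega$, and counting with multiplicity, we obtain
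$$w\text{ has at least }h\text{ zeros outside }U,\qquad\eta\text{ has at most }h\text{ zeros in }U.\tag{7}$$

If $c=1$, define
$$\sigma=s_1/s_2,\qquad\sigma'=t_1/t_2,\qquad f=\eta/(s_2t_2).$$
These functions have no poles in $U$ and at most $h$ zeros there. So their reductions on $E$ lie in $H^0(\mathcal O(hq))$. We have $f=0$ on $D$ and $f=1$ on $D'$.

Both $\sigma_E$ and $\sigma'_E$ vanish at $p$. Neither can have its divisor supported on $\{p,q\}$, since $p-q$ has order $2h>h$. Hence
$$\text{if }c=1,\text{ both }D\text{ and }D'\text{ contain a point reducing to }E\setminus\{p,q\}.\tag{8}$$

### Step 2: choosing a scale

The zeros of $u$ may approach the node or the point $p$. To handle this we use the Berkovich curve of $C$. It is a tree, since the reduction is of compact type. Let $\zeta_X,\zeta_E$ be the points corresponding to $X,E$.

We use the slope formula [BPR, Theorem 5.15] in the following form. Let $y$ be a point of type 2 with residue curve $C_y$, and let $\psi_y$ be the scaled reduction of a rational function $\psi$. The points $a\in C_y$ correspond to the components of the complement of $y$. The integer $\operatorname{ord}_a\psi_y$ is the degree of $\operatorname{div}\psi$ on the corresponding component. It is also minus the slope of $\log|\psi|$ in that direction.

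Consider the path from $\zeta_X$ through $\zeta_E$ to $p$. The reduction $u_X$ is constant and $u(x_0)=1$, so $|w|_{\zeta_X}<1$. By (7), $\log|w|$ increases along the path with slope at least $h$, and it tends to $+\infty$. So there is a type 2 point $y$ on the path with $|w|_y=1$. At this point $u_y=1+w_y$.

### Step 3: the case $y=\zeta_E$

By (7), the function $u_E=1+w_E$ satisfies the hypotheses of Lemma 6. Its zeros are the reductions of the points of $D+D'$ that land in $E\setminus\{p,q\}$.

Suppose $c=0$. Then $\eta$ vanishes on both $D$ and $D'$. On $E\setminus q$, the divisor of $\phi\cdot(\eta/\omega)_E$ is the reduction of $\operatorname{div}\eta$. By (7), this function is a nonzero element of $H^0(\mathcal O(hq))$. It vanishes at all zeros of $u_E$, contradicting Lemma 6(a).

Suppose $c=1$ and $|f|_{\zeta_E}>1$. Then $f_E$ and $(1-f)_E$ are proportional. So $f_E$ vanishes at all zeros of $u_E$, again contradicting Lemma 6(a).

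Suppose $c=1$ and $|f|_{\zeta_E}\le1$. Comparing divisors gives $\sigma_E\sigma'_E=\phi u_E$ after scaling. The unscaled reduction of $f$ now contradicts Lemma 6(b).

### Step 4: the case $y\ne\zeta_E$

Here $C_y=\mathbb P^1$. Choose a coordinate $z$ with $z=0$ pointing towards $X$ and $z=\infty$ pointing towards $p$. Then $w_y$ is a polynomial. It vanishes at $0$ to order $e$, where $e$ is the number of zeros of $w$ on the $X$-side of $y$. By (7), $e\ge h$.

Let $d=\deg u_y$. Since $u_y(0)=1$, the roots of $u_y$ are nonzero. Its derivative has $d-e$ nonzero roots, counted with multiplicity. So $u_y$ has at least $e$ distinct roots. Each is the reduction of a point of $D+D'$. Also, $u$ has no zeros on the $X$-side of $y$.

*Suppose $y$ lies between $\zeta_E$ and $p$.* Then (8) forces $c=0$. The function $w_E$ has its only pole at $p$ and a zero of order at least $h$ at $q$. Since $h(p-q)\not\sim0$, its degree is at least $h+1$. Thus $e\ge h+1$. So $\eta$ vanishes at $h+1$ distinct points of $U$, contradicting (7).

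*Suppose $y$ lies between $\zeta_X$ and $\zeta_E$, and $c=0$.* The roots of $u_y$ give $h$ distinct zeros of $u$ that reduce to the node. The differential $\eta$ vanishes at every zero of $u$, so by (7) there are no others. Then $\operatorname{div}u_E=N(q-p)$. This is impossible, since $0<N<2h$.

*Suppose $y$ lies between $\zeta_X$ and $\zeta_E$, and $c=1$.* By (8), both $f_y$ and $(1-f)_y$ vanish at $\infty$. Since $f+(1-f)=1$, this forces $|f|_y>1$. So the two reductions are proportional. Therefore $f_y$ vanishes at every root of $u_y$ as well as at $\infty$. This gives $f$, and hence $\eta$, at least $h+1$ zeros in $U$, contradicting (7).

All cases are excluded, which proves (a).

Every line bundle has the form $L(jp)$ with $\deg L=g-1$. So (b) follows from (a) and the fact that $\Lambda$ is a hook. Part (c) follows from (a) and the local structure described in Section 2. ∎

## 6. Proof of Theorem 2

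We first record a standard consequence of the base-point-free pencil trick.

**Lemma 7.** *Suppose every line bundle on $C$ with non-injective Petri map has degree $g-1$ and $h^0=2$. Then every such bundle is a theta characteristic.*

*Proof.* Let $M$ be such a bundle, with base divisor $B$. Its Petri kernel is $H^0(K\otimes M^{-2}(B))\ne0$. The Petri kernel of $M(-B)$ is $H^0(K\otimes M^{-2}(2B))$, which is then nonzero too. The degree hypothesis gives $B=0$. So the degree zero bundle $K\otimes M^{-2}$ has a nonzero section. ∎

Take a general $(X,q)\in\mathcal H_h^{\rm odd}$, and let $p-q$ have exact order $m=h$ on $E$. By (S) and (P), we may take $(C,p)\in\mathcal H_g^{\rm even}$ with reduction $X\cup_qE$.

By (B), $n(L)\le h$ for every $L\ne\theta$. By Theorem 1, $L_X=\theta_X$ whenever $|\lambda(L_X)|>h$ or $\mu_{L_X}$ is not injective.

### Part (a)

We prove slightly more:
$$\text{if }\lambda(L)\text{ is not thin, then }n(L)<h\text{ and }\mu_L\text{ is injective}.\tag{9}$$
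Such an $L$ is different from $\theta$. If $n(L)=h$, then $|\lambda(L)|\ge h+3$, so $|\lambda(L_X)|>h$ by (2). If $n(L)<h$ and $\mu_L$ is not injective, then Lemma 4(b) applies. So any failure of (9) gives $L_X=\theta_X$.

The partition of $\theta_X$ is a hook. Hence at least two boxes outside the first row and column are lost. They lie in distinct rows $2\le i<j$. But $0<\alpha_i-\alpha_j<n(L)\le h$, which contradicts $\alpha_i\equiv\alpha_j\pmod h$.

### Part (b)

The Petri map of $\theta$ kills $\bigwedge^2H^0(\theta)\ne0$.

Conversely, suppose the Petri map of $M=L(jp)$ is not injective. Then $h^0(M),h^1(M)\ge2$. By (a), $\lambda(L)$ is thin, so $h^0(M)=h^1(M)=2$ and $M=L$. By Lemma 7, $L$ is a theta characteristic. Suppose $L\ne\theta$.

The bundle $L_X$ is a theta characteristic on the Petri general curve $X$, so $h^0(L_X)\le1$. Thus the box $(2,2)$ is lost. Since $\alpha_2=0$, Lemma 4(a) gives $L_E\cong\mathcal O_E\cong\theta_E$. No other box is lost, because $\alpha_1=\beta_1\le h/2$ and so every nonempty row has $|\alpha_i|\le h/2$.

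If $n(L)=h$, then $|\lambda(L_X)|\ge h+1$. If $n(L)<h$, then Lemma 4(b) applies. In both cases $L_X=\theta_X$. So the 2-torsion bundle $L\otimes\theta^{-1}$ has trivial reduction. Reduction is injective on torsion in residue characteristic zero. Hence $L=\theta$, a contradiction.

### Part (c)

Nonemptiness in the stated cases follows from Section 2 and from $\lambda(\theta)=\Lambda$. The lower bound $g-|\lambda|$ on the dimension is also in Section 2.

For the upper bounds we use that the relative Picard scheme of multidegree $(h,0)$ is proper. So the reduction of $W^\lambda(C,p)$ has the same dimension as $W^\lambda(C,p)$. By Lemma 4(a), it lies in a finite union
$$\bigl(W^\lambda(X,q)\times\operatorname{Pic}^0E\bigr)\ \cup\ \bigcup_\nu\bigl(W^\nu(X,q)\times\{\text{point}\}\bigr).\tag{10}$$
Here $\nu$ is obtained from $\lambda$ by removing boxes, subject to (2).

Suppose $n(\lambda)<h$. Every hook inside $\lambda$ has at most $h$ boxes. So Theorem 1 gives $\dim W^\nu(X,q)\le h-|\nu|$ for all $\nu\subseteq\lambda$, where a negative bound means that the locus is empty. Only one box is removed in (10). Hence $\dim W^\lambda\le g-|\lambda|$.

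Suppose $n(\lambda)\ge h$ and $L\in W^\lambda$. By (9), $\lambda(L)$ is thin. It has at most $g$ rows and $g$ columns, so $\lambda\subseteq\Lambda$. There are three cases.

- If $n(\lambda)>h$, then $W^\lambda=\{\theta\}$.
- If $n(\lambda)=h$ and $\lambda$ is not a hook, then $|\lambda|=h+2$ and $W^\lambda(X,q)=\emptyset$. Every $\nu$ in (10) has $|\nu|\ge h$. So $W^\lambda$ is finite.
- If $n(\lambda)=h$ and $\lambda$ is a hook, then $\lambda=(a,1^{g-a})$. By definition, $W^\lambda$ consists of the bundles $\mathcal O((a-1)p+D)$, where $D$ is an effective divisor of degree $g-a$ contained in a member of $|hp|$.

In the last case, $W^\lambda=\{\theta\}$ if $a=1$ or $a=g$. Let $2\le a\le g-1$. By (B), $|hp|$ is a base-point-free pencil, so the divisors $D$ form a curve. Each has $h^0(D)=1$, since otherwise $|hp|$ would have a base point. Thus $\dim W^\lambda=1$. ∎

## 7. Proof of Theorem 3

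Petri generality is an open condition. So, outside the exceptional case, it suffices to find one Petri general curve in each component. Such a curve is non-hyperelliptic, since $g\ge3$. By constructibility, an example over $\mathbb K$ gives an example over $\mathbb C$ in the same component.

We *break up* a zero $p$ by attaching a rational curve at $p$ that carries the new singularities, and then applying (S). After the rational curve is contracted, this is a deformation of the original smooth curve. It therefore preserves Petri generality, and it preserves parity when parity is defined.

### Holomorphic abelian differentials

Break up the zero of a general member of $\mathcal H_g^{\rm odd}$ or $\mathcal H_g^{\rm even}$. The residue at the node vanishes by the residue theorem. By [KZ], the even curves reach the non-hyperelliptic even spin components, and the odd curves reach all other non-hyperelliptic components. Theorem 1 settles the latter.

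Let $C$ be a general curve of an even component, specializing to a general $C_0\in\mathcal H_g^{\rm even}$. Suppose the Petri map of $M$ is not injective. A kernel element specializes to a nonzero kernel element, so $M$ specializes to $\theta$ by Theorem 2(b). Hence $\deg M=g-1$ and $h^0(M)=2$. By Lemma 7, $M$ is a theta characteristic.

Specialization is injective on theta characteristics, so $M=\mathcal O(\frac12\sum\kappa_ip_i)$. Conversely, this bundle is even and effective. It therefore has $h^0\ge2$, and its Petri map is not injective.

### The remaining strata: starting curves

In each case we need a strongly Petri curve $(X,q)$ with a differential whose only zero is $q$.

*Case $k=1$, with poles of orders $b_j$.* Put $b=\sum b_j$, so $b\ge2$. Take an elliptic curve with distinct points $q,y_j$ satisfying $bq\sim\sum b_jy_j$. Every pointed elliptic curve is strongly Petri.

*Case $k\ge3$.* In genus $2$ there is a primitive $k$-differential with divisor $2kq$ [GT, Théorème 1.3]. Primitivity gives $K\not\sim2q$. So $n(L)\le1$ for all $L$, and $(X,q)$ is strongly Petri.

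*Case $k=2$.* Let $Q$ be a smooth conic, let $\ell$ be its tangent line at $q$, and let $Q'$ be a general conic. The quartic $X=\{\ell^4+QQ'=0\}$ is smooth at $q$, and it is smooth elsewhere by Bertini's theorem. We have
$$Q\cdot X=8q,\qquad\ell\cdot X=2q+x+y,$$
with $q,x,y$ distinct. So $K-4q$ has exact order $2$, and $n(L)\le2$ for all $L$.

If $\lambda(L)$ has at least two rows and two columns, then $\{L,L^*\}=\{\mathcal O(q+x),\mathcal O(q+y)\}$ and $\lambda(L)=(2,1)$. The image of $\mu_L$ contains $H^0(K-x)+H^0(K-y)=H^0(K)$. Since $\dim T(L)=3$, the map $\mu_L$ is injective. So $(X,q)$ is strongly Petri.

### The remaining strata: raising the genus

Given such a curve of genus $h$, put $a=2h+b$ if $k=1$, and $a=2kh$ if $k\ge2$. Attach an elliptic curve on which $p-q$ has exact order $a$. It carries a $k$-differential with divisor $a(p-q)$, and (S) provides a smoothing $(C,p)$. Since $a>2h$, this smoothing is strongly Petri by Corollary 5.

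For $k\ge2$ the smoothing is primitive. Indeed, $K_C-2hp$ reduces on $X$ to $K_X-(2h-2)q$, which has exact order $k$.

Repeat until the genus is $g$, and then break up $p$ to obtain the required orders $\kappa_i$. This last step also preserves primitivity, since a $d$-th root would give $\frac kd(K_C-(2g-2)p)\sim0$ in the limit. We obtain a Petri general curve in a primitive component of the stratum.

If the stratum has a parity, then $k$ is odd and $a$ is even. In the final genus-raising step we may instead let $p-q$ have exact order $a/2$. Since $a/2>h$, the resulting curve is still Petri general by Corollary 5. The theta characteristic $\mathcal O_E(\frac a2(p-q))$ changes from even to odd, so the parity changes by (P).

Thus we obtain Petri general curves in two different primitive components when the stratum has a parity, and in one otherwise. By (C), these are all the primitive non-hyperelliptic components. ∎

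## References

- [AA] P. Apisa, J. Aygun, *Components of strata of k-differentials and their orbit closures*, arXiv:2604.26177.
- [ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
- [BCGGM1] M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. Möller, *Compactification of strata of Abelian differentials*, Duke Math. J. 167 (2018).
- [BCGGM2] The same authors, *Strata of k-differentials*, Algebr. Geom. 6 (2019).
- [BPR] M. Baker, S. Payne, J. Rabinoff, *On the structure of non-archimedean analytic curves*, Contemp. Math. 605 (2013).
- [Bo] C. Boissy, *Connected components of the strata of the moduli space of meromorphic differentials*, Comment. Math. Helv. 90 (2015).
- [Bud] A. Bud, *Brill–Noether loci and strata of differentials*, arXiv:2402.11599.
- [Bul] E. Bullock, *Subcanonical points on algebraic curves*, Trans. Amer. Math. Soc. 365 (2013).
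- [CG] D. Chen, Q. Gendron, *Towards a classification of connected components of the strata of k-differentials*, Doc. Math. 27 (2022).
- [CHT] C. Ciliberto, J. Harris, M. Teixidor i Bigas, *On the endomorphisms of $\operatorname{Jac}(W^1_d(C))$ when $\rho=1$ and $C$ has general moduli*, Lecture Notes in Math. 1515 (1992).
- [COP] M. Chan, B. Osserman, N. Pflueger, *The Gieseker–Petri theorem and imposed ramification*, arXiv:1804.00178.
- [Co] M. Cornalba, *Moduli of curves and theta-characteristics*, in Lectures on Riemann Surfaces, World Scientific, 1989.
- [EH1] D. Eisenbud, J. Harris, *A simpler proof of the Gieseker–Petri theorem on special divisors*, Invent. Math. 74 (1983).
- [EH2] D. Eisenbud, J. Harris, *The Kodaira dimension of the moduli space of curves of genus ≥ 23*, Invent. Math. 90 (1987).
- [GT] Q. Gendron, G. Tahar, *k-différentielles à singularités prescrites*, arXiv:2208.11654.
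- [Gi] D. Gieseker, *Stable curves and special divisors: Petri's conjecture*, Invent. Math. 66 (1982).
- [JP] D. Jensen, S. Payne, *Tropical independence I: Shapes of divisors and a proof of the Gieseker–Petri theorem*, arXiv:1401.2584.
- [KZ] M. Kontsevich, A. Zorich, *Connected components of the moduli spaces of Abelian differentials with prescribed singularities*, Invent. Math. 153 (2003).
- [La] E. Lanneau, *Connected components of the strata of the moduli spaces of quadratic differentials*, Ann. Sci. Éc. Norm. Supér. 41 (2008).
- [Pf] N. Pflueger, *Versality of Brill–Noether flags and degeneracy loci of twice-marked curves*, arXiv:2103.10969.
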